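\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\dGW}{\mathsf{d}_{\mathsf{GW}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\fg}{\mathfrak{g}}
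\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Riemannian Structure of the $(p,q)$-Gromov-Wasserstein Geometry]{Dynamical Formulation, Tangent Space, and Monge Geodesics in the $(p,q)$-Gromov-Wasserstein Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gromov-Wasserstein (GW) distance compares probability measures through their pairwise distances. Its differential structure over $\RR^d$ has been studied for the inner product variant, under a nondegeneracy assumption. This work develops it for the full $(p,q)$-GW family, including M\'emoli's original distance. For all $1<p<\infty$ and $q\geq1$, we prove a Benamou-Brenier formula for the intrinsic GW metric between arbitrary measures with the natural moments. The action is the $L^p$ rate of change of the pairwise distances, raised to the power $q$, along a solution of the continuity equation. The formula fails for $p=1$. It holds unconditionally for the inner product kernel, and has a version on every compact real-analytic Riemannian manifold. We then show that absolutely continuous GW curves that are never carried by a hyperplane solve the continuity equation up to isometries, and we identify their speed, the tangent space, and the gradient flow equation. Lastly, for $p=2$ and $q\geq2$, we prove a Brenier-McCann theorem: such a curve, if it is a geodesic starting from a density, is induced by transport maps and has a density at all intermediate times.
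\end{abstract}

\section{Introduction}

Three results underlie the differential geometry of the Wasserstein space. The Benamou-Brenier formula \cite{BB} expresses the distance as a least action over solutions of the continuity equation. Otto's calculus \cite{Otto,AGS} identifies the tangent vectors with gradient fields. The theorems of Brenier \cite{Brenier} and McCann \cite{McCann} show that geodesics starting from a density are induced by maps and remain absolutely continuous.

When the object of interest is the shape of a distribution rather than its position, the natural discrepancy is the Gromov-Wasserstein (GW) distance. This work proves counterparts of all three results in the GW geometry.

\subsection{Gromov-Wasserstein Alignment}

Given a symmetric kernel $k$ on $\RR^d$, let
\begin{equation}\label{eq:GW}
\GW(\mu,\nu)\coloneqq\inf_{\pi\in\Pi(\mu,\nu)}\left(\iint|k(x,x')-k(y,y')|^p\,d\pi(x,y)\,d\pi(x',y')\right)^{1/p}.
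\end{equation}
The choice $k(x,x')=|x-x'|^q$ gives the $(p,q)$-GW distance \cite{Sturm}. The case $q=1$ is M\'emoli's original distance \cite{Memoli}, and $p=q=2$ is the quadratic GW distance. The choice $k(x,x')=x\cdot x'$ with $p=2$ gives the inner product GW (IGW) distance.

Geodesics in the space of all metric measure spaces interpolate the kernels linearly \cite{Sturm}, and so generally leave the class of measures on $\RR^d$. To deform one Euclidean shape into another, one uses the \emph{intrinsic metric} $\dGW$, the least GW length of a curve of measures on $\RR^d$.

Zhang, Goldfeld, Greenewald, Mroueh, and Sriperumbudur \cite{ZGGMS} began the study of this geometry, for IGW. They constructed gradient flows and found a mobility operator that defines the metric tensor. They also proved a Benamou-Brenier formula, provided that some minimizing curve has uniformly nonsingular covariance \cite[Theorem 5.2]{ZGGMS}. Their arguments use a duality formula and Gromov-Monge maps, both tied to the inner product. They ask for the flow and Riemannian structure of the $(p,q)$-GW distance and of other kernels, and for a description of the tangent space. They also point out that removing the covariance assumption appears difficult.

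\subsection{Contributions}

Our first result (Theorem \ref{thm:BB}) is that for all $1<p<\infty$, $q\geq1$, and $\mu_0,\mu_1\in\cP_{pq}(\RR^d)$,
\begin{equation}\label{eq:BB_intro}
\dGW(\mu_0,\mu_1)^p=\inf_{(\rho,v)}\int_0^1\!\!\iint\Big|q|x-x'|^{q-2}(x-x')\cdot\big(v_t(x)-v_t(x')\big)\Big|^pd\rho_t(x)\,d\rho_t(x')\,dt,
\end{equation}
where the infimum is over solutions of $\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0$ joining $\mu_0$ to $\mu_1$ or to its mirror image. Nothing else is assumed about the endpoints or the minimizing curves. The theorem also removes the covariance assumption for IGW, and covers the geodesic distance on compact analytic manifolds.

The difficulty is that a GW-Lipschitz curve may have no velocity field. Raising the middle one of three collinear points to height $h$ changes the distances by only $O(h^2)$. A curve that passes through collinear configurations infinitely often can therefore have finite GW length and infinite Wasserstein length, however it is rotated. For this reason we do not differentiate the given curve. We lift it to a stochastic process and sample $N$ particles, which gives a rectifiable curve in the set of $N\times N$ kernel matrices. This set is a finite union of manifolds, over each of which configurations depend smoothly on their matrices. A one-dimensional measure argument then shows that passing between the manifolds, even infinitely often, costs nothing.

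Our second result (Theorem \ref{thm:tangent}) concerns \emph{full} measures, those not carried by a hyperplane. After time-dependent isometries, an absolutely continuous GW curve of full measures solves the continuity equation, and its speed is the norm appearing in \eqref{eq:BB_intro}. Its velocity lies in the tangent space
\[
T_\mu=\cL_\mu^{-1}\big(\{\text{gradient fields orthogonal to the infinitesimal isometries}\}\big),
\]
where the mobility operator $\cL_\mu$ extends that of \cite{ZGGMS} to all $(p,q)$. This also identifies the equation solved by curves of maximal slope.

Our third result (Theorem \ref{thm:brenier}) holds for $p=2$ and $q\geq2$, and for IGW. A geodesic of full measures starting from a density is induced by maps, and has a density at every time $t<1$. So the absence of Gromov-Monge maps, an obstacle in the static quadratic problem, does not arise for these geodesics. Geodesics always exist, and they are full whenever $\dGW(\mu_0,\mu_1)$ is below an explicit threshold. We do not prove that all geodesics with full endpoints are full.

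\subsection{Literature Review}

The ambient geometry of GW spaces was developed by Sturm \cite{Sturm} and extended by Bauer, M\'emoli, Needham, and Nishino \cite{BMNN}. There, curves are not constrained to a fixed underlying space. The closest work to ours is \cite{ZGGMS}, from which we take the problem, the role of the reflection, and the IGW mobility operator. It was continued in \cite{KGKZ}, which studies the IGW gradient flow of the Gaussian relative entropy. Dynamical formulations with a different action were given for covariance-modulated transport \cite{BEHMS} and for the Wasserstein distance modulo rigid motions \cite{TRS}. For the static quadratic GW problem, \cite{DLV} proves the existence of optimal 2-maps and gives numerical evidence that maps do not suffice; see \cite{Elliptical} for further positive and negative results.

Several of our tools come from other settings. The integrand in \eqref{eq:BB_intro} is a nonlocal strain of the kind used in peridynamics, where Korn inequalities are well studied \cite{Mengesha}. A version on mesh edges is used in shape interpolation \cite{KMP}. Lifting a curve by gluing couplings follows Lisini \cite{Lisini}. Proposition \ref{prop:finite} is in the spirit of the approximation of inner distances on subanalytic sets by Kurdyka and Orro \cite{KO}. After a linearization, the proof of Theorem \ref{thm:brenier} follows the theory of Lagrangian transport costs and Mather's shortening principle \cite{BeBu,FF}, \cite[Chapter 8]{Villani}. We give that argument in full because our Lagrangian is only measurable in time.

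\section{Background and Preliminaries}

\subsection{Notations}

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. We write $|x|$ and $x\cdot y$ for the Euclidean norm and inner product, and set $\jp{x}\coloneqq1+|x|$. The class $\cP_r(\cX)$ consists of the probability measures with finite $r$-th moment, and $\W_r$ is the Wasserstein distance on it. The set of couplings is $\Pi(\mu,\nu)$, and $\bI^-$ is a fixed linear reflection. For a random variable $Z$ on $\Omega$, we write $Z'$ for its independent copy on $\Omega^2$ and $\|Z\|_p$ for its $L^p$ norm. Constants $C$ may change from line to line.

\subsection{Gromov-Wasserstein Distance}

We consider three settings. Each has a space $\cX$, a kernel $k$, and a growth exponent $s$. The first two also have a group $\rG$.
\begin{itemize}[leftmargin=2.5em]
\item[(D)] $\cX=\RR^d$, $k(x,x')=|x-x'|^q$ with $1\leq q<\infty$, $s=q$, and $\rG$ is the group of Euclidean isometries.
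\item[(I)] $\cX=\RR^d$, $k(x,x')=x\cdot x'$, $s=1$, and $\rG=\mathrm{O}(d)$.
\item[(M)] $\cX$ is a compact connected real-analytic Riemannian manifold, embedded analytically in some $\RR^n$, and $s=1$. The kernel is symmetric, Lipschitz, zero on the diagonal, and definable in the sense of Section \ref{sec:tame}. The main example is $k=\mathrm{dist}^q$ with $q\geq1$.
\end{itemize}
Set $r\coloneqq ps$ and $\cP\coloneqq\cP_r(\cX)$. Then \eqref{eq:GW} is a finite pseudometric on $\cP$. By tightness of couplings and continuity of $k$, the infimum is attained and $\GW$ is jointly weakly lower semi-continuous \cite{Memoli,Sturm}. In (D) and (I) we also have
\begin{equation}\label{eq:congruence}
k(X,X')=k(Y,Y')\ \text{ a.s.}\quad\Longrightarrow\quad Y=gX\ \text{ a.s., for some }g\in\rG.
\end{equation}
Indeed, by continuity the identity holds for all pairs of points in the support of the law of $(X,Y)$. The support is thus the graph of a partial isometry, which extends to an element of $\rG$.

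\begin{definition}[Intrinsic metric]
The distance $\dGW(\mu_0,\mu_1)$ is the infimum of the GW lengths of GW-continuous curves in $\cP$ from $\mu_0$ to $\mu_1$. Equivalently, it is the infimum of all $L$ for which the two measures are joined by an $L$-Lipschitz curve $\rho:[0,1]\to(\cP,\GW)$. A curve attaining the latter infimum is a \emph{geodesic}.
\end{definition}

We write $|\rho'|(t)$ for the metric derivative of a curve with respect to $\GW$.

\subsection{Continuity Equation}

A \emph{flow} is a pair $(\rho_t,v_t)_{t\in[0,1]}$, where $\rho$ is a weakly continuous curve in $\cP$ and $v$ is a Borel tangent field, such that
\[
\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0\ \text{ in distributions},\qquad\int_0^1\!\!\int\frac{|v_t(x)|}{\jp{x}}\,d\rho_t(x)\,dt<\infty .
\]
By the superposition principle \cite[Theorem 3.4]{AC}, for every flow there is a random absolutely continuous curve $\gamma$ with $\gamma_t\sim\rho_t$ for all $t$ and $\dot\gamma_t=v_t(\gamma_t)$ for a.e.\ $t$.

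\subsection{Tame Geometry}\label{sec:tame}

A set or map is \emph{definable} if it is definable in $\RR_{\mathrm{an},\exp}$, the real field with restricted analytic functions and the exponential. This structure is o-minimal \cite{DMM}. Polynomials and real powers are definable. So is the distance in (M), since $\mathrm{dist}(x,y)$ is the least length of a vector $u$ in a compact disc bundle with $\exp_xu=y$. We use two facts from \cite{vdD}.
\begin{itemize}[leftmargin=2.5em]
\item[(O1)] A bounded definable function of one variable has one-sided limits.
\item[(O2)] The image of a definable map $\Phi$ is a finite union of embedded $C^1$ submanifolds, on each of which $\Phi$ has a $C^1$ right inverse.
\end{itemize}
The first is part of the monotonicity theorem. The second follows by taking a definable right inverse \cite[Chapter 6, (1.2)]{vdD} and applying $C^1$ cell decomposition to it \cite[Chapter 7, (3.2)]{vdD}.

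\section{Dynamical Formulation}\label{sec:BB}

We first define the action, which measures how fast a velocity field changes the kernel.

\begin{definition}[Strain]
For a vector field $v$ and $\mu\in\cP$, set
\[
\cS v(x,x')\coloneqq\lim_{\epsilon\downarrow0}\frac{k\big(\exp_x\epsilon v(x),\exp_{x'}\epsilon v(x')\big)-k(x,x')}{\epsilon},\qquad\|v\|_\mu\coloneqq\|\cS v\|_{L^p(\mu\otimes\mu)}.
\]
The \emph{cost} of a flow is $\int_0^1\|v_t\|_{\rho_t}dt$.
\end{definition}

The limit exists by (O1). In (D) and (I),
\begin{equation}\label{eq:strain}
\cS v(x,x')=\nabla k(x,x')\cdot v(x)+\nabla k(x',x)\cdot v(x'),
\end{equation}
where $\nabla$ acts on the first variable and $\nabla k(x,x)\coloneqq0$ in (D). In (D) this is the expression in \eqref{eq:BB_intro}.

Let $\gamma$ be the random curve representing a flow. Since $k$ is locally Lipschitz, $k(\gamma_t,\gamma'_t)$ is absolutely continuous with derivative $\cS v_t(\gamma_t,\gamma_t')$ a.e. Hence $\|v_t\|_{\rho_t}=\|\frac{d}{dt}k(\gamma_t,\gamma'_t)\|_p$ for a.e.\ $t$. This shows that the cost is invariant under time reversal. By Minkowski's inequality, it also gives
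\begin{equation}\label{eq:speed}
\GW(\rho_{t_1},\rho_{t_2})\leq\int_{t_1}^{t_2}\|v_t\|_{\rho_t}dt,\qquad t_1\leq t_2 .
\end{equation}

A \emph{chain} from $\mu$ to $\nu$ is a finite sequence of flows in which we allow jumps between measures at GW distance zero: from $\mu$ to the first flow, from each flow to the next, and from the last flow to $\nu$. Let $\sD(\mu,\nu)$ be the infimum of the total cost over chains. This is a pseudometric that vanishes whenever $\GW$ does.

\begin{theorem}[GW Benamou-Brenier formula]\label{thm:BB}
Let $1<p<\infty$ and $\mu_0,\mu_1\in\cP$.
\begin{enumerate}[leftmargin=*]
\item In each of the settings (D), (I), and (M), we have $\dGW(\mu_0,\mu_1)=\sD(\mu_0,\mu_1)$.
\item In (D) and (I), a single flow suffices:
\begin{equation}\label{eq:BB}
\dGW(\mu_0,\mu_1)^p=\min_{\nu\in\{\mu_1,\bI^-_\sharp\mu_1\}}\ \inf_{\substack{(\rho,v)\ \mathrm{flow}\\ \rho_0=\mu_0,\ \rho_1=\nu}}\int_0^1\|v_t\|_{\rho_t}^p\,dt .
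\end{equation}
\end{enumerate}
\end{theorem}

All flows constructed in the proof satisfy $\operatorname{ess\,sup}_t\|v_t\|_{L^r(\rho_t)}<\infty$, so the infimum may be restricted to that class. In particular, the theorem contains \cite[Theorem 5.2]{ZGGMS}, without its covariance assumption.

\begin{example}[The real line]
Let $d=q=1$ and $p=2$, so that $|\cS v(x,x')|=|v(x)-v(x')|$. With $Z=\gamma_1-\gamma_0$, the cost of a flow is at least $\|Z-Z'\|_2=\sqrt{2\operatorname{Var}Z}$. Linear interpolation of a coupling has at most this length. Writing $\bar\mu_i$ for the centered measures, we obtain
\[
\dGW(\mu_0,\mu_1)=\sqrt2\,\min\big\{\W_2(\bar\mu_0,\bar\mu_1),\ \W_2(\bar\mu_0,\bI^-_\sharp\bar\mu_1)\big\}.
\]
\end{example}

\begin{remark}[Failure for $p=1$]
Take $d=q=p=1$ and $0<\epsilon<1/16$. Let $\mu_0=(1-2\epsilon)\delta_0+2\epsilon\delta_1$ and $\mu_1=(1-2\epsilon)\delta_0+\epsilon\delta_1+\epsilon\delta_{-1}$, the latter being symmetric. Moving mass from $1$ to $-1$ does not change its distance to $0$, so the curve $(1-t)\mu_0+t\mu_1$ is $8\epsilon^2$-Lipschitz. On the other hand, any flow costs at least $\EE|Z-Z'|\geq\inf_c\EE|Z-c|$, where $Z=\gamma_1-\gamma_0$. Each of the events $\{Z=0\}$ and $\{Z\leq-1\}$ has probability at least $\epsilon$. The cost is thus at least $\epsilon/2>8\epsilon^2$.
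\end{remark}

The proof of Theorem \ref{thm:BB} has three steps: continuity of $\sD$, the case of finitely many particles, and a reduction to that case.

\subsection{Wasserstein comparison}

\begin{lemma}[Continuity of $\sD$]\label{lem:continuity}
If $\W_r(\mu_n,\mu)\to0$, then $\sD(\mu_n,\mu)\to0$.
\end{lemma}

\begin{proof}
In (D) and (I) we have $|\nabla k(x,x')|\leq C\jp{x}^{s-1}\jp{x'}^s$, and in (M) the kernel is Lipschitz. In all cases, H\"older's inequality gives
\[
\|v\|_\nu\leq C\Big(\int\jp{x}^rd\nu\Big)^2\|v\|_{L^r(\nu)}.
\]
Apply this along the $\W_r$ geodesic from $\mu_n$ to $\mu$. It has uniformly bounded $r$-th moments and a velocity field of $L^r$ norm at most $C\,\W_r(\mu_n,\mu)$.
\end{proof}

\subsection{Finite configurations}

Fix weights $m_1,\ldots,m_N>0$ that sum to one. For $\bx\in\cX^N$ and an $N\times N$ matrix $A$, define
\[
\mu_\bx\coloneqq\sum_im_i\delta_{x_i},\qquad\Phi(\bx)\coloneqq\big(k(x_i,x_j)\big)_{i,j},\qquad|A|_m^p\coloneqq\sum_{i,j}m_im_j|A_{ij}|^p,
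\]
and let $\cE\coloneqq\Phi(\cX^N)$.

\begin{proposition}[Curves of kernel matrices]\label{prop:finite}
The set $\cE$ is closed. If $c$ is a rectifiable curve in $(\cE,|\cdot|_m)$ from $\Phi(\bx)$ to $\Phi(\mathbf y)$, then $\sD(\mu_\bx,\mu_{\mathbf y})$ is at most the length of $c$.
\end{proposition}

\begin{proof}
Configurations with the same matrix are at GW distance zero. Hence $\delta\big(\Phi(\bx),\Phi(\mathbf y)\big)\coloneqq\sD(\mu_\bx,\mu_{\mathbf y})$ is a well-defined pseudometric on $\cE$.

Every bounded sequence in $\cE$ is the image of a bounded sequence of configurations. In (D), translate $x_1$ to the origin; in (I), use the diagonal entries; in (M), the space is compact. Passing to convergent subsequences shows that $\cE$ is closed. Together with Lemma \ref{lem:continuity}, it also shows that $\delta$ is continuous on $\cE\times\cE$.

By (O2), $\cE$ is a finite union of $C^1$ submanifolds. Let $S$ be one of them and let $\sigma$ be a $C^1$ right inverse of $\Phi$ on $S$. A $C^1$ curve $b:[0,1]\to S$ gives a $C^1$ curve of configurations $\bx(t)=\sigma(b_t)$. For a.e.\ $t$, particles that share a position share a velocity. So $\rho_t=\mu_{\bx(t)}$ and $v_t(x_i(t))=\dot x_i(t)$ define a flow, and $\|v_t\|_{\rho_t}=|\dot b_t|_m$ a.e. Thus $\delta(b_0,b_1)$ is at most the length of $b$.

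Fix $\epsilon>0$. Near each of its points, $S$ is a graph of arbitrarily small slope over a ball in its tangent space. So each point has a relative neighborhood in which any two matrices $A,B$ are joined within $S$ by a $C^1$ curve of length at most $(1+\epsilon)|A-B|_m$. Countably many such neighborhoods cover $S$. We may therefore partition $\cE$ into Borel sets $U_1,U_2,\ldots$ such that
\begin{equation}\label{eq:pieces}
\delta(A,B)\leq(1+\epsilon)|A-B|_m\qquad\text{for all }A,B\in U_n .
\end{equation}

Parametrize $c$ by arc length on $[0,L]$. Set $u(t)\coloneqq\delta(c_0,c_t)$ and $E_n\coloneqq c^{-1}(U_n)$. By \eqref{eq:pieces}, $u$ is $(1+\epsilon)$-Lipschitz on each $E_n$. Since $u$ is continuous and $u(0)=0$, the sets $u(E_n)$ cover $[0,u(L)]$. Taking Lebesgue outer measure,
\[
u(L)\leq\sum_n|u(E_n)|\leq(1+\epsilon)\sum_n|E_n|=(1+\epsilon)L .
\]
Let $\epsilon\to0$ to conclude.
\end{proof}

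\subsection{Proof of Theorem \ref{thm:BB}}

The reduction uses the following lemma, proven in Section \ref{app:BB}. It realizes a GW curve as a process whose \emph{kernel} is absolutely continuous in time. The positions themselves need not be regular.

\begin{lemma}[Lifting]\label{lem:lift}
Let $\rho:[0,1]\to\cP$ and $\lambda\in L^p(0,1)$ satisfy $\GW(\rho_{t_1},\rho_{t_2})\leq\int_{t_1}^{t_2}\lambda$ for all $t_1\leq t_2$. Then there are random variables $X_t\sim\rho_t$ on a common probability space $\Omega$ and a symmetric $K\in L^p\big(\Omega^2;W^{1,p}(0,1)\big)$ such that
\[
K_t=k(X_t,X_t')\ \text{ a.s. for each }t,\qquad\|\dot K_t\|_p\leq\lambda(t)\ \text{ for a.e. }t .
\]
\end{lemma}

By \eqref{eq:speed}, a chain of finite cost concatenates to a GW-continuous curve whose length is at most its cost. Hence $\dGW\leq\sD$. For the converse, let $\rho$ be an $L$-Lipschitz curve from $\mu_0$ to $\mu_1$, and lift it with $\lambda=L$. We show that $\sD(\mu_0,\mu_1)\leq L$.

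\medskip
\noindent\underline{Settings (D) and (M):} Draw $\omega_1,\omega_2,\ldots$ independently from $\Omega$ and take $m_i=1/N$. Let $c_t$ be the $N\times N$ matrix with zero diagonal and off-diagonal entries $K_t(\omega_i,\omega_j)$. Almost surely, $c$ is absolutely continuous and
\[
c_t=\Phi\big(X_t(\omega_1),\ldots,X_t(\omega_N)\big)\qquad\text{for all rational }t .
\]
As $\cE$ is closed, the whole curve lies in $\cE$. Moreover, $\EE|\dot c_t|_m^p\leq\|\dot K_t\|_p^p\leq L^p$ for a.e.\ $t$. Let $\hat\mu^N_t$ be the empirical measure of the points $X_t(\omega_i)$, $i\leq N$. Proposition \ref{prop:finite} yields
\[
\EE\,\sD(\hat\mu_0^N,\hat\mu_1^N)\leq\EE\int_0^1|\dot c_t|_m\,dt\leq L .
\]
By the law of large numbers, $\hat\mu_0^N\to\mu_0$ and $\hat\mu_1^N\to\mu_1$ in $\W_r$ almost surely. Lemma \ref{lem:continuity} and Fatou's lemma give $\sD(\mu_0,\mu_1)\leq L$.

\medskip
\noindent\underline{Setting (I):} Here $K$ does not control the diagonal entries, so we average instead of sampling. Let $\mathcal F$ be generated by a finite partition of $\Omega$ into sets of probabilities $m_i>0$, and set $\bar X_t\coloneqq\EE[X_t\mid\mathcal F]$. By bilinearity,
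\[
\bar X_t\cdot\bar X_t'=\EE[K_t\mid\mathcal F\otimes\mathcal F].
\]
Conditional expectation contracts $L^p$, so the Gram matrices of $\bar X_t$ form an $L$-Lipschitz curve in $\cE$. By Proposition \ref{prop:finite}, the laws of $\bar X_0$ and $\bar X_1$ are at $\sD$-distance at most $L$. Refine the partition so that $\bar X_0\to X_0$ and $\bar X_1\to X_1$ in $L^p$, and apply Lemma \ref{lem:continuity}. This completes the proof of Item (1).

\medskip
\noindent\underline{Removing the jumps:} By H\"older's inequality, the right-hand side of \eqref{eq:BB} is at least $\sD(\mu_0,\mu_1)^p$. Conversely, take a chain of total cost $L$. By \eqref{eq:congruence}, each jump is given by an element of $\rG$, and $\rG$ maps flows to flows of equal cost. We may thus align the pieces into one flow of cost $L$ from $\mu_0$ to $g_\sharp\mu_1$, for some $g\in\rG$. A smooth path in $\rG$ joins $g$ to $\id$ or to $\bI^-$. Pushing $\mu_1$ along it gives a flow with zero strain, which we append.

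Finally, change time by
\[
\theta(t)=\frac{1}{L+\epsilon}\int_0^t\big(\|v_\tau\|_{\rho_\tau}+\epsilon\big)d\tau .
\]
The result is again a flow \cite[Lemma 8.1.3]{AGS}. It satisfies $\|v_t\|_{\rho_t}\leq L+\epsilon$ a.e., so its action is at most $(L+\epsilon)^p$. This proves Item (2).\qed

\section{Riemannian Structure}\label{sec:riemann}

From now on we work in (D) or (I). A measure is \emph{full} if it is not carried by an affine hyperplane in (D), or by a linear hyperplane in (I). Proofs of the technical statements in this section are deferred to Section \ref{app:riemann}.

\subsection{Metric tensor and mobility operator}

The size of a velocity $w$ at the point $x$ is measured by
\[
|w|_x\coloneqq\jp{x}^{q-2}\big(|w|+|x\cdot w|\big)\ \text{ in (D)},\qquad|w|_x\coloneqq|w|\ \text{ in (I)}.
\]
The weight reflects that, far from the bulk of a measure, radial motion changes distances more than tangential motion does. Note that $|w|/\jp{x}\leq|w|_x\leq\jp{x}^{s-1}|w|$. Call $a=(a_0,\ldots,a_d)$ a \emph{frame} if these points are affinely independent.

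\begin{lemma}[Pointwise estimates]\label{lem:pointwise}
For all $x,x',w\in\RR^d$,
\begin{equation}\label{eq:upper}
|\nabla k(x,x')\cdot w|\leq C\jp{x'}^s|w|_x .
\end{equation}
In (D), uniformly for $a$ in a compact set of frames,
\begin{equation}\label{eq:lower}
|w|_x\leq C\sum_{i=0}^d|\nabla k(x,a_i)\cdot w| .
\end{equation}
\end{lemma}

Let $V_\mu$ be the reflexive Banach space of fields with $\|v\|_{V_\mu}^p\coloneqq\int|v(x)|_x^p\,d\mu<\infty$. We identify $V_\mu^*$ with the corresponding weighted $L^{p'}$ space through the pairing $\int\xi\cdot v\,d\mu$. By \eqref{eq:upper}, $\|v\|_\mu\leq C\|v\|_{V_\mu}$, where $C$ depends on $\mu$ only through its $r$-th moment.

Let $\fg\subset V_\mu$ be the space of infinitesimal isometries $x\mapsto\bB x+b$, with $\bB$ skew-symmetric and with $b=0$ in (I). These fields have zero strain. The \emph{mobility operator} $\cL_\mu:V_\mu\to V_\mu^*$ is the differential of $\frac1p\|\cdot\|_\mu^p$, namely
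\begin{equation}\label{eq:mobility}
\cL_\mu[v](x)\coloneqq2\int|\cS v(x,x')|^{p-2}\,\cS v(x,x')\,\nabla k(x,x')\,d\mu(x').
\end{equation}
For $p=2$ it is linear, and $\int\cL_\mu[v]\cdot w\,d\mu=\iint\cS v\,\cS w\,d\mu\,d\mu$ is the Riemannian metric tensor. For IGW, \eqref{eq:mobility} is the operator of \cite{ZGGMS}.

\begin{proposition}[Korn inequality]\label{prop:korn}
If $\mu\in\cP$ is full, then
\[
\inf_{u\in\fg}\|v-u\|_{V_\mu}\leq C_\mu\|v\|_\mu,\qquad v\in V_\mu .
\]
Consequently, $\cL_\mu$ is a bijection from $V_\mu/\fg$ onto the annihilator $\fg^\perp\subset V_\mu^*$.
\end{proposition}

\subsection{Tangent space and absolutely continuous curves}

\begin{definition}[Tangent space]
Let $\mu$ be full, and let $\cG_\mu$ be the closure of $\{\nabla\phi:\phi\in C_c^\infty(\RR^d)\}$ in $V_\mu^*$. The GW tangent space at $\mu$ is
\[
T_\mu\coloneqq\cL_\mu^{-1}\big(\cG_\mu\cap\fg^\perp\big)\subset V_\mu/\fg .
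\]
\end{definition}

By reflexivity, $\cG_\mu$ is the annihilator of the fields $w\in V_\mu$ with $\nabla\cdot(\mu w)=0$. So by convexity, $v\in T_\mu$ if and only if $\|v\|_\mu\leq\|v+w\|_\mu$ for all such $w$. For IGW, $\cG_\mu$ is the Wasserstein tangent space, and $\fg^\perp$ consists of the fields $\xi$ for which $\int x\,\xi(x)^\intercal d\mu$ is symmetric.

\begin{theorem}[Curves and tangent vectors]\label{thm:tangent}
Let $\rho:[0,1]\to(\cP,\GW)$ be an absolutely continuous curve of full measures with $|\rho'|\in L^p(0,1)$. Then there are $g_t\in\rG$, with $g_0=\id$ and $g_1\in\{\id,\bI^-\}$, and a field $v$, such that $\tilde\rho_t\coloneqq(g_t)_\sharp\rho_t$ and $v$ form a flow, and
\[
\|v_t\|_{\tilde\rho_t}=|\rho'|(t),\qquad v_t\in T_{\tilde\rho_t},\qquad\text{for a.e. }t .
\]
Any other flow $(\tilde\rho,w)$ of finite cost satisfies $\|w_t\|_{\tilde\rho_t}\geq|\rho'|(t)$ a.e.
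\end{theorem}

The main step is to recover regular trajectories from the kernel in Lemma \ref{lem:lift}. This is done by locating each particle relative to a moving frame of reference particles.

\begin{lemma}[Alignment]\label{lem:align}
Let $\rho$ be as in Theorem \ref{thm:tangent}. There are $g_t\in\rG$ as in that theorem and a random absolutely continuous curve $Y$ with $Y_t\sim(g_t)_\sharp\rho_t$, such that
\[
\Big\|\frac{d}{dt}k(Y_t,Y'_t)\Big\|_p\leq|\rho'|(t)\ \text{ a.e.},\qquad\EE\sup_t|Y_t|^r<\infty,\qquad\EE\int_0^1|\dot Y_t|_{Y_t}^p\,dt<\infty .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
Set $v_t(x)\coloneqq\EE[\dot Y_t\mid Y_t=x]$, by disintegrating the law of $(t,Y_t,\dot Y_t)$. By Jensen's inequality, $v$ belongs to the reflexive space $\mathbb V$ of fields with $\int_0^1\|v_t\|^p_{V_{\tilde\rho_t}}dt<\infty$. Differentiating $\EE\,\phi(t,Y_t)$ for test functions $\phi$ shows that $(\tilde\rho,v)$ is a flow.

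For a.e.\ $t$ we have, almost surely,
\[
\frac{d}{dt}k(Y_t,Y_t')=\nabla k(Y_t,Y_t')\cdot\dot Y_t+\nabla k(Y_t',Y_t)\cdot\dot Y_t' .
\]
This includes the case $q=1$, since a function has zero derivative a.e.\ on its zero set. The conditional expectation of the right-hand side given $(Y_t,Y_t')$ is $\cS v_t(Y_t,Y'_t)$. Hence $\|v_t\|_{\tilde\rho_t}\leq|\rho'|(t)$ a.e. The reverse inequality, for $v$ and for every other $w$, follows from \eqref{eq:speed} by Lebesgue differentiation.

Let $w\in\mathbb V$ annihilate $\nabla_x\phi$ for all $\phi\in C_c^\infty((0,1)\times\RR^d)$. Then $(\tilde\rho,v+\epsilon w)$ is a flow, so $\int_0^1\|v_t+\epsilon w_t\|^p_{\tilde\rho_t}dt$ is minimal at $\epsilon=0$. The $r$-th moments of $\tilde\rho_t$ are bounded, so the field $(t,x)\mapsto\cL_{\tilde\rho_t}[v_t](x)$ lies in $\mathbb V^*$. Differentiating in $\epsilon$ shows that it annihilates every such $w$. By reflexivity, it is the limit in $\mathbb V^*$ of a sequence $\nabla_x\phi_n$. A subsequence converges in $V^*_{\tilde\rho_t}$ for a.e.\ $t$, which gives $\cL_{\tilde\rho_t}[v_t]\in\cG_{\tilde\rho_t}$.
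\end{proof}

\subsection{GW gradient}

Let $\sF$ be a $\rG$-invariant functional on $\cP$, and let $|\partial\sF|$ be its descending slope with respect to $\GW$. Recall from \cite{AGS} that curves of maximal slope are described by
\begin{equation}\label{eq:slope}
-\frac{d}{dt}\sF(\rho_t)\geq\frac1p|\rho'|(t)^p+\frac1{p'}|\partial\sF|(\rho_t)^{p'}\qquad\text{for a.e. }t .
\end{equation}
Call $\xi\in V_\mu^*$ the Wasserstein gradient of $\sF$ at $\mu$ if $\frac{d}{d\epsilon}\big|_{\epsilon=0}\sF\big((\id+\epsilon w)_\sharp\mu\big)=\int\xi\cdot w\,d\mu$ for all $w\in C_c^\infty(\RR^d;\RR^d)$.

\begin{corollary}[Gradient flow equation]\label{cor:gradient}
Let $\rho$, $\tilde\rho$, and $v$ be as in Theorem \ref{thm:tangent}, and assume \eqref{eq:slope}. Suppose that for a.e.\ $t$, $\sF$ has a Wasserstein gradient $\xi_t$ at $\tilde\rho_t$ and $\frac{d}{dt}\sF(\tilde\rho_t)=\int\xi_t\cdot v_t\,d\tilde\rho_t$. Then
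\[
\partial_t\tilde\rho_t+\nabla\cdot(\tilde\rho_tv_t)=0,\qquad v_t=-\cL_{\tilde\rho_t}^{-1}[\xi_t]\ \text{ modulo }\fg,\quad\text{for a.e. }t .
\]
\end{corollary}

\begin{proof}
Fix such a $t$ and write $\mu=\tilde\rho_t$. For $w\in C_c^\infty$, dominated convergence gives $\GW\big(\mu,(\id+\epsilon w)_\sharp\mu\big)\leq\epsilon\|w\|_\mu+o(\epsilon)$ as $\epsilon\downarrow0$. Therefore
\[
-\int\xi_t\cdot w\,d\mu\leq|\partial\sF|(\mu)\,\|w\|_\mu\leq\frac1p\|w\|_\mu^p+\frac1{p'}|\partial\sF|(\mu)^{p'}.
\]
By density this holds for all $w\in V_\mu$. By \eqref{eq:slope} and Theorem \ref{thm:tangent}, equality holds at $w=v_t$. So $v_t$ minimizes $\frac1p\|w\|_\mu^p+\int\xi_t\cdot w\,d\mu$, that is, $\cL_\mu[v_t]=-\xi_t$.
\end{proof}

\section{Geodesics and Transport Maps}\label{sec:geodesics}

\subsection{Existence and nondegeneracy}

Define the \emph{width} of a measure by
\[
\mathsf w(\mu)\coloneqq\inf\{\GW(\mu,\nu):\nu\in\cP\text{ is not full}\}.
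\]
The next proposition is proven in Section \ref{app:geodesics}.

\begin{proposition}[Geodesics]\label{prop:geodesics}
Let $\mu_0,\mu_1\in\cP$.
\begin{enumerate}[leftmargin=*]
\item There is a geodesic from $\mu_0$ to $\mu_1$.
\item If $\dGW(\mu_0,\mu_1)<\mathsf w(\mu_0)+\mathsf w(\mu_1)$, then every such geodesic consists of full measures.
\item Every full measure has positive width. For $p=q=2$, the width is at least twice the smallest eigenvalue of the covariance matrix. For IGW, it is at least the smallest eigenvalue of the second moment matrix.
\end{enumerate}
\end{proposition}

By Theorem \ref{thm:tangent}, a geodesic of full measures attains the infimum in \eqref{eq:BB}.

\subsection{A Brenier-McCann theorem}

Let $p=2$. Given a geodesic of full measures and its lift $Y$ from Lemma \ref{lem:align}, define the Lagrangian of a single particle moving relative to the others:
\begin{equation}\label{eq:lagrangian}
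\begin{aligned}
L_t(x,w)&\coloneqq\EE\big[\big(\nabla k(x,Y_t)\cdot w+\nabla k(Y_t,x)\cdot\dot Y_t\big)^2\big]\\
&\eqqcolon w\cdot\bA_t(x)w+2\beta_t(x)\cdot w+\alpha_t(x).
\end{aligned}
\end{equation}

\begin{theorem}[Monge geodesics]\label{thm:brenier}
Let $p=2$, and consider (I), or (D) with $q\geq2$. Let $\rho$ be a geodesic of full measures from $\mu_0$ to $\mu_1$, where $\mu_0$ has a Lebesgue density. Let $Y$ be any lift as in Lemma \ref{lem:align}. Then:
\begin{enumerate}[leftmargin=*]
\item \textbf{Transport maps:} There are Borel maps $T_t$ such that, almost surely, $Y_t=T_t(Y_0)$ for all $t$. In particular, $(T_t)_\sharp\mu_0=(g_t)_\sharp\rho_t$ and
\[
\dGW(\mu_0,\mu_1)^2=\int_0^1\!\!\iint\Big|\frac{d}{dt}k\big(T_t(x),T_t(x')\big)\Big|^2d\mu_0(x)\,d\mu_0(x')\,dt .
\]
\item \textbf{Absolute continuity:} $\rho_t$ has a Lebesgue density for every $t<1$.
\item \textbf{Potential:} For $\mu_0$-a.e.\ $x$, the curve $t\mapsto T_t(x)$ solves the Euler-Lagrange equation of $L$. If $\mu_0$ and $\mu_1$ are compactly supported, then its initial momentum is $\nabla\phi(x)$ for a single semiconvex function $\phi$.
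\end{enumerate}
\end{theorem}

Without the fullness assumption, the theorem still applies on every interval $[0,\tau]$ on which the geodesic is full. Since $\mathsf w(\mu_0)>0$, such an interval always exists.

The idea of the proof is that the action is a quadratic function of the law of the trajectories. A minimizer therefore also solves the linearized problem, which is a transport problem for the Lagrangian $L$. We need the following regularity, proven in Section \ref{app:geodesics}.

\begin{lemma}[Regularity of the Lagrangian]\label{lem:regularity}
There is $n\in L^2(0,1)$ with $n\geq1$ such that, on each ball of $\RR^d$ and for a.e.\ $t$,
\[
\bA_t\succcurlyeq C^{-1}\bI,\qquad\|\bA_t\|_{C^{1,1}}\leq C,\qquad\|\beta_t\|_{C^{1,1}}\leq Cn(t),\qquad\|\alpha_t\|_{C^{1,1}}\leq Cn(t)^2,
\]
where $C$ depends on the ball.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:brenier}]
Let $\Gamma$ be the law of $Y$ on $H^1\coloneqq W^{1,2}((0,1);\RR^d)$. Let $\cT$ be its support, and set $\cT_R\coloneqq\{\gamma\in\cT:\|\gamma\|_{H^1}\leq R\}$. Define
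\[
\cA(\Gamma)\coloneqq\iint\!\!\int_0^1\Big|\frac{d}{dt}k(\gamma_t,\gamma'_t)\Big|^2dt\,d\Gamma(\gamma)\,d\Gamma(\gamma'),\qquad\ell(\gamma)\coloneqq\int_0^1L_t(\gamma_t,\dot\gamma_t)\,dt .
\]
Any law on $H^1$ with time marginals in $\cP$ defines a curve of GW length at most $\cA^{1/2}$. On the other hand, Lemma \ref{lem:align} gives $\cA(\Gamma)\leq\dGW(\mu_0,\mu_1)^2$. So equality holds, and $\Gamma$ minimizes $\cA$ among such laws with the same two endpoint marginals.

For $x$ in a ball, Lemma \ref{lem:regularity} gives
\begin{equation}\label{eq:second}
|\partial_x^2L_t|\leq C(n+|w|)^2,\qquad|\partial_x\partial_wL_t|\leq C(n+|w|),\qquad|\partial_w^2L_t|\leq C .
\end{equation}
Since $H^1$ embeds in $L^\infty$, the functional $\ell$ is differentiable, with a Taylor remainder of order $\|\zeta\|_{H^1}^2$ in the increment $\zeta$, uniformly on bounded sets. The same holds for the integral of $L$ over any subinterval.

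\medskip
\noindent\underline{Step 1 -- Exchange inequality:} Let $\gamma^1,\ldots,\gamma^N\in\cT$, with indices modulo $N$. Let $\eta^i\in H^1$ satisfy $\eta_0^i=\gamma_0^i$ and $\eta_1^i=\gamma_1^{i+1}$. We claim that
\begin{equation}\label{eq:exchange}
\sum_i\ell(\gamma^i)\leq\sum_i\ell(\eta^i).
\end{equation}
Suppose not. Draw independent curves $\tilde\gamma^i$ from $\Gamma$ conditioned on small balls around $\gamma^i$, and set
\[
\tilde\eta^i_t\coloneqq\eta^i_t+(1-t)(\tilde\gamma^i_0-\gamma^i_0)+t(\tilde\gamma^{i+1}_1-\gamma^{i+1}_1),\qquad\Theta\coloneqq\sum_i\big(\mathrm{law}(\tilde\eta^i)-\mathrm{law}(\tilde\gamma^i)\big).
\]
By continuity of $\ell$, we have $\int\ell\,d\Theta<0$ if the balls are small. For small $\epsilon>0$, $\Gamma+\epsilon\Theta$ is a probability measure with the same endpoint marginals as $\Gamma$. Since $\Theta$ has bounded support in $H^1$,
\[
\cA(\Gamma+\epsilon\Theta)=\cA(\Gamma)+2\epsilon\int\ell\,d\Theta+O(\epsilon^2),
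\]
which contradicts minimality.

\medskip
\noindent\underline{Step 2 -- Hamiltonian flow:} Taking $N=1$, every $\gamma\in\cT$ minimizes $\ell$ given its endpoints. Its momentum $P_t^\gamma\coloneqq\partial_wL_t(\gamma_t,\dot\gamma_t)$ thus has an absolutely continuous version, and
\[
\dot\gamma=\bA_t(\gamma)^{-1}\big(\tfrac12P^\gamma-\beta_t(\gamma)\big),\qquad\dot P^\gamma=\partial_xL_t(\gamma,\dot\gamma).
\]
On $\cT_R$, the momentum is bounded in $L^2$ and its derivative is bounded in $L^1$, so it is uniformly bounded. Substitute the first equation into the second. By Lemma \ref{lem:regularity} and \eqref{eq:second}, the resulting right-hand sides are Lipschitz in $(\gamma,P)$ on bounded sets, with the integrable constant $Cn(t)^2$. Gr\"onwall's lemma yields
\begin{equation}\label{eq:gronwall}
\sup_t|\gamma_t-\bar\gamma_t|\leq C_R\big(|\gamma_\tau-\bar\gamma_\tau|+|P^\gamma_\tau-P^{\bar\gamma}_\tau|\big),\qquad\gamma,\bar\gamma\in\cT_R,\ \tau\in[0,1].
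\end{equation}
Integrating the first variation by parts, we also get, for $\gamma\in\cT_R$ and $\zeta$ in a bounded subset of $H^1$,
\begin{equation}\label{eq:taylor}
\int_{t_1}^{t_2}\big(L_t(\gamma+\zeta,\dot\gamma+\dot\zeta)-L_t(\gamma,\dot\gamma)\big)dt\leq P^\gamma_{t_2}\cdot\zeta_{t_2}-P^\gamma_{t_1}\cdot\zeta_{t_1}+C\|\zeta\|^2_{H^1}.
\end{equation}

\medskip
\noindent\underline{Step 3 -- Transport maps:} Let $\gamma^i\in\cT_R$, and write $x_i=\gamma_0^i$ and $P_i=P_0^{\gamma^i}$. Apply \eqref{eq:exchange} and \eqref{eq:taylor} with $\eta^i_t=\gamma^{i+1}_t+(1-t)(x_i-x_{i+1})$ to obtain
\[
\sum_iP_{i+1}\cdot(x_i-x_{i+1})\leq C_R\sum_i|x_i-x_{i+1}|^2=-2C_R\sum_ix_{i+1}\cdot(x_i-x_{i+1}).
\]
So the bounded set $\{(\gamma_0,P_0^\gamma+2C_R\gamma_0):\gamma\in\cT_R\}$ is cyclically monotone. By Rockafellar's theorem \cite{Rockafellar}, it lies in the subdifferential of a finite convex function $\psi_R$. Put $\phi_R\coloneqq\psi_R-C_R|\cdot|^2$. Then $P_0^\gamma=\nabla\phi_R(\gamma_0)$ whenever $\gamma\in\cT_R$ and $\psi_R$ is differentiable at $\gamma_0$.

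The set of points where some $\psi_R$, $R\in\mathbb N$, is not differentiable is Lebesgue null, hence $\mu_0$-null. By \eqref{eq:gronwall}, two curves of $\cT$ that start at the same point outside this set coincide. Thus $\gamma\mapsto\gamma_0$ is injective on a Borel set of full $\Gamma$-measure. Its inverse is Borel, which proves Item (1).

\medskip
\noindent\underline{Step 4 -- Absolute continuity:} Fix $0<\tau<1$ and $\gamma,\bar\gamma\in\cT_R$. Let $x,\bar x$ and $P,\bar P$ be their positions and momenta at time $\tau$, and let $|u|\leq1$. Let $\eta$ follow $\gamma$ on $[0,\tau]$ and $\bar\gamma$ on $[\tau,1]$, with each piece corrected by an affine function of $t$ so that the outer endpoints are unchanged and $\eta_\tau=x-u$. Define $\bar\eta$ in the same way, with $\gamma$ and $\bar\gamma$ exchanged and $\bar\eta_\tau=x+u$. By \eqref{eq:exchange} and four applications of \eqref{eq:taylor},
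\[
0\leq\ell(\eta)+\ell(\bar\eta)-\ell(\gamma)-\ell(\bar\gamma)\leq-2(P-\bar P)\cdot u+C\big(|u|^2+|x-\bar x|^2\big),
\]
where $C$ depends on $R$ and $\tau$. Enlarging $C$ if needed, we may take $u=(P-\bar P)/C$. This gives $|P-\bar P|\leq C|x-\bar x|$.

By \eqref{eq:gronwall}, $\gamma_0$ is therefore a Lipschitz function of $\gamma_\tau$ on $\cT_R$. If $E$ is Lebesgue null, so is $\{\gamma_0:\gamma\in\cT_R,\ \gamma_\tau\in E\}$. As $\mu_0$ has a density, $\Gamma(\gamma\in\cT_R,\ \gamma_\tau\in E)=0$. Letting $R\to\infty$ proves Item (2).

\medskip
\noindent\underline{Step 5 -- Compact supports:} In this case the endpoints of curves in $\cT$ are bounded. Comparing with a straight segment shows that $\ell$ is bounded on $\cT$. For each fixed $\gamma\in\cT$,
\[
\|k(\gamma_t,Y_t)\|_2\leq\|k(\gamma_0,Y_0)\|_2+\ell(\gamma)^{1/2}.
\]
This bounds $|\gamma_t|$ uniformly. In (D) we use the moment bound on $Y$, and in (I) the uniform positivity of $\bA_t=\EE[Y_tY_t^\intercal]$. On a ball, $L_t(x,w)\geq C^{-1}|w|^2-Cn(t)^2$, so $\|\dot\gamma\|_{L^2}$ is bounded as well. Hence $\cT=\cT_R$ for some $R$, and Item (3) holds with $\phi=\phi_R$.
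\end{proof}

\section{Concluding Remarks}

The dynamical formulation of the intrinsic GW metric requires neither a duality formula nor Gromov-Monge maps. It follows from the tameness of the kernel, through a reduction to finitely many particles. On full measures, the strain norm is the metric speed, and the mobility operator relates tangent vectors to gradient fields.

Two questions about geodesics remain. The first is whether a geodesic between full measures can touch a hyperplane at an interior time. If it cannot, then Theorem \ref{thm:brenier} holds for all geodesics between densities. The second is whether that theorem extends to $1\leq q<2$. In this range, the proof of Lemma \ref{lem:regularity} would need an a priori bound on the concentration of $\rho_t$.

\section{Auxiliary Proofs for Section \ref{sec:BB}}\label{app:BB}

\subsection{Proof of Lemma \ref{lem:lift}}

For a finite set $J\subset[0,1]$, let $\mathcal C_J$ be the set of joint laws of $(X_t)_{t\in J}$ with marginals $\rho_t$ and
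\begin{equation}\label{eq:lift}
\|k(X_{t_1},X'_{t_1})-k(X_{t_2},X'_{t_2})\|_p\leq\int_{t_1}^{t_2}\lambda\qquad\text{for all }t_1\leq t_2\text{ in }J .
\end{equation}
Gluing optimal couplings between consecutive times shows that $\mathcal C_J$ is nonempty. It is weakly compact, because the marginals are fixed and the left-hand side of \eqref{eq:lift} is lower semi-continuous. For $J'\subset J$, marginalization maps $\mathcal C_J$ continuously into $\mathcal C_{J'}$. An inverse limit of nonempty compact Hausdorff spaces is nonempty, so we may choose a consistent family of laws. Kolmogorov's extension theorem gives a process $(X_t)_{t\in[0,1]}$ that satisfies \eqref{eq:lift} for all times.

The curve $t\mapsto k(X_t,X_t')$ is then absolutely continuous in $L^p(\Omega^2)$, which is reflexive because $p>1$. It is thus the Bochner integral of its derivative, whose norm is at most $\lambda(t)$ a.e. Choose a symmetric, jointly measurable version $\dot K$ of the derivative, and set $K_t\coloneqq k(X_0,X_0')+\int_0^t\dot K_\tau\,d\tau$.\qed

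\section{Auxiliary Proofs for Section \ref{sec:riemann}}\label{app:riemann}

\subsection{Proof of Lemma \ref{lem:pointwise}}

In (I), the bound \eqref{eq:upper} is immediate. In (D), we have $\nabla k(x,x')=q|x-x'|^{q-2}(x-x')$. If $\jp{x}\geq2\jp{x'}$, then $|x-x'|$ is comparable to $\jp{x}$, so
\[
|\nabla k(x,x')\cdot w|\leq C\jp{x}^{q-2}\big(|x\cdot w|+|x'||w|\big)\leq C\jp{x'}|w|_x .
\]
Otherwise, the left-hand side is at most $C\jp{x'}^{q-1}|w|$, and $|w|\leq\jp{x}|w|_x\leq2\jp{x'}|w|_x$.

For \eqref{eq:lower}, note that the vectors $x-a_i$ span $\RR^d$, since their differences do. So $d$ of them are linearly independent, and in particular nonzero. The corresponding gradients are continuous and independent near $(x,a)$. This gives the bound for $x$ in any fixed ball, by compactness.

For large $|x|$, the right-hand side of \eqref{eq:lower} controls $\jp{x}^{q-2}|(x-a_i)\cdot w|$ for each $i$. Taking differences, it controls $\jp{x}^{q-2}|w|$, and therefore also $\jp{x}^{q-2}|x\cdot w|$.\qed

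\subsection{Proof of Proposition \ref{prop:korn}}

Consider (D). As $\mu$ is full, some compact set of frames has positive $\mu^{\otimes(d+1)}$-measure. By averaging, it contains a frame $a$ with
\[
\sum_{i<j}|\cS v(a_i,a_j)|^p+\sum_i\int|\cS v(x,a_i)|^pd\mu(x)\leq C\|v\|_\mu^p .
\]
Let $x\mapsto\bB x+b$ be the affine field that agrees with $v$ on $a$. The numbers $\cS v(a_i,a_j)$ determine $(a_i-a_j)\cdot\bB(a_i-a_j)$, and hence the symmetric part of $\bB$, with uniform bounds. So there is $u\in\fg$ such that $w\coloneqq v-u$ satisfies $|w(a_i)|\leq C\|v\|_\mu$ for all $i$. Since $\cS w=\cS v$, \eqref{eq:strain} and \eqref{eq:lower} yield
\[
|w(x)|_x\leq C\sum_i|\cS v(x,a_i)|+C\jp{x}^{q-1}\|v\|_\mu .
\]
Integrating the $p$-th power proves the inequality.

In (I), let $f(x)=x/\jp{x}$. The matrix $\int f(x)x^\intercal d\mu$ is positive definite, and
\[
\int\cS v(x,x')f(x')\,d\mu(x')=\Big(\int f(x')x'^\intercal d\mu(x')\Big)v(x)+\Big(\int fv^\intercal d\mu\Big)x .
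\]
So $v$ is within $C\|v\|_\mu$ of a linear field $x\mapsto\bB x$ in $L^p(\mu)$. The strain of that field is $x'\cdot(\bB+\bB^\intercal)x$, and it has norm at most $C\|v\|_\mu$. Fullness then gives $|\bB+\bB^\intercal|\leq C\|v\|_\mu$, and we take $u$ to be the skew-symmetric part of $\bB$.

Finally, $\cL_\mu$ takes values in $\fg^\perp$ because $\cS$ vanishes on $\fg$. For $\xi\in\fg^\perp$, the functional $\frac1p\|v\|_\mu^p-\int\xi\cdot v\,d\mu$ is continuous, coercive, and strictly convex on $V_\mu/\fg$. Its unique minimizer is the unique solution of $\cL_\mu[v]=\xi$.\qed

\subsection{Proof of Lemma \ref{lem:align}}

Take $X$ and $K$ from Lemma \ref{lem:lift} with $\lambda=|\rho'|$, and fix $t_0\in[0,1]$. We first construct $Y$ on a closed relative neighborhood $J$ of $t_0$, with the two required moment bounds and with
\begin{equation}\label{eq:realize}
k(Y_t,Y_t')=K_t\quad\text{for all }t\in J,\ \text{ a.s.}
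\end{equation}

\medskip
\noindent\underline{Setting (D):} Let $Q$ consist of $t_0$ and the rationals in $[0,1]$. Choose $\omega_0,\ldots,\omega_d\in\Omega$ such that:
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item the points $X_{t_0}(\omega_i)$ form a frame;
\item $K^i\coloneqq K(\cdot,\omega_i)$ lies in $L^p(\Omega;W^{1,p})$, and $K^i_t=k(X_t,X_t(\omega_i))$ a.s.\ for all $t\in Q$;
\item for $i\neq j$, the path $K^{ij}\coloneqq K(\omega_i,\omega_j)$ equals $k(X_t(\omega_i),X_t(\omega_j))$ for all $t\in Q$.
\end{enumerate}
This is possible because (a) has positive probability, while (b) and (c) hold almost surely. With $K^{ii}\coloneqq0$, define for $1\leq i,j\leq d$
\begin{align*}
(\bB_t)_{ij}&\coloneqq\tfrac12\big(|K^{0i}_t|^{2/q}+|K^{0j}_t|^{2/q}-|K^{ij}_t|^{2/q}\big),\\
(b_t)_i&\coloneqq\tfrac12\big(|K^{0}_t|^{2/q}+|K^{0i}_t|^{2/q}-|K^{i}_t|^{2/q}\big).
\end{align*}
At $t_0$, the matrix $\bB$ is positive definite and $K^{ij}>0$ for $i\neq j$. Choose $J$ so that this persists on $J$. Then $\bB\in W^{1,p}(J)$. Set
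\[
a_0(t)\coloneqq0,\qquad a_i(t)\coloneqq\bB_t^{1/2}e_i,\qquad Y_t\coloneqq\bB_t^{-1/2}b_t .
\]
The frames $a(t)$ form a $W^{1,p}$ curve, and $Y$ has continuous paths.

For $t\in Q\cap J$, polarization shows that $\bB_t$ is the Gram matrix of the vectors $X_t(\omega_i)-X_t(\omega_0)$, and that $b_t$ lists their inner products with $X_t-X_t(\omega_0)$. So the isometry taking each $X_t(\omega_i)$ to $a_i(t)$ takes $X_t$ to $Y_t$ almost surely. By continuity in $t$, we obtain \eqref{eq:realize}, as well as
\begin{equation}\label{eq:anchor}
k(Y_t,a_i(t))=K_t^i\quad\text{for all }t\in J\text{ and all }i,\ \text{ a.s.}
\end{equation}
The case $i=0$ gives $\EE\sup_J|Y_t|^{pq}<\infty$.

At any given time, $d$ of the vectors $Y_t-a_i(t)$ are linearly independent. Apply the implicit function theorem to the corresponding $d$ equations in \eqref{eq:anchor}. Since $Y$ is continuous, it is locally in time a smooth function of $a(t)$ and the $K^i_t$. Hence it is absolutely continuous. Differentiating \eqref{eq:anchor} and using \eqref{eq:lower},
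\[
|\dot Y_t|_{Y_t}\leq C\sum_i|\dot K_t^i|+C\jp{Y_t}^{q-1}|\dot a(t)|,
\]
and the right-hand side belongs to $L^p(J\times\Omega)$.

\medskip
\noindent\underline{Setting (I):} Let $f\coloneqq X_{t_0}/\jp{X_{t_0}}$ and $\bM_t\coloneqq\EE[fX_t^\intercal]$. Define
\[
b_t(\omega)\coloneqq\int_\Omega K_t(\omega,\omega')f(\omega')\,d\mathbb P(\omega'),\qquad\bB_t\coloneqq\EE[b_tf^\intercal].
\]
Then $b\in L^p(\Omega;W^{1,p})$ and $\bB\in W^{1,p}$. For each $t$, we have $b_t=\bM_tX_t$ a.s., and so $\bB_t=\bM_t\bM_t^\intercal$. This matrix is positive definite at $t_0$, hence on a neighborhood $J$. Set $Y_t\coloneqq\bB_t^{-1/2}b_t$, so that $Y\in L^p(\Omega;W^{1,p}(J))$. Since $\bB_t^{-1/2}\bM_t$ is orthogonal, \eqref{eq:realize} holds.

\medskip
\noindent\underline{Gluing:} Divide $[0,1]$ into finitely many intervals, each contained in some $J$. By \eqref{eq:realize} and \eqref{eq:congruence}, consecutive local curves differ at their common time by a deterministic element of $\rG$. Applying a fixed element of $\rG$ preserves \eqref{eq:realize} and changes $|w|_x$ by a bounded factor. The pieces therefore join into one curve $Y$. Again by \eqref{eq:congruence}, $Y_t=g_tX_t$ a.s.\ for each $t$, with $g_t\in\rG$.

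To arrange $g_0=\id$ and $g_1\in\{\id,\bI^-\}$, compose $Y_t$ with a suitable smooth path in $\rG$. This leaves the kernel unchanged. It adds to the velocity a bounded family of fields $u\in\fg$, which satisfy $|u(x)|_x\leq C\jp{x}^s$, so the moment bounds persist.\qed

\section{Auxiliary Proofs for Section \ref{sec:geodesics}}\label{app:geodesics}

\subsection{Proof of Proposition \ref{prop:geodesics}}

On a GW-bounded set of measures, $\|k(X,X')\|_p$ is bounded. We first check that this bounds the $r$-th moment, after centering in (D). In (D) this is Jensen's inequality: $\EE|X-\EE X|^{pq}\leq\EE|X-X'|^{pq}$.

In (I), let the unit vector $\theta$ maximize the seminorm $\kappa(x)\coloneqq\|x\cdot X\|_p$. A supporting linear functional of $\kappa$ at $\theta$ has norm at most $\kappa(\theta)$ and equals $\kappa(\theta)$ at $\theta$. It must therefore be $x\mapsto\kappa(\theta)\,x\cdot\theta$, so $\kappa(x)\geq\kappa(\theta)|x\cdot\theta|$. Consequently, $\|X\cdot X'\|_p\geq\kappa(\theta)^2\geq d^{-2}\|X\|_p^2$.

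For Item (1), let $L=\dGW(\mu_0,\mu_1)$, which is finite by Theorem \ref{thm:BB} and the proof of Lemma \ref{lem:continuity}. In (D), we may center the measures along any curve at all times $0<t<1$. So there is a weakly compact set $\mathcal B\subset\cP$, defined by a moment bound, that contains an $(L+1/j)$-Lipschitz curve from $\mu_0$ to $\mu_1$ for every $j\geq1$. By lower semi-continuity of $\GW$, the sets of such curves are closed in the compact space $\mathcal B^{[0,1]}$. They are nested, and any curve in their intersection is a geodesic.

For Item (2), if some $\rho_t$ is not full, then $L\geq\GW(\mu_0,\rho_t)+\GW(\rho_t,\mu_1)\geq\mathsf w(\mu_0)+\mathsf w(\mu_1)$.

For Item (3), suppose that $\GW(\mu,\nu_j)\to0$, where no $\nu_j$ is full. After applying elements of $\rG$, the $\nu_j$ lie in one hyperplane and have bounded moments. A weak limit point $\nu$ is not full and satisfies $\GW(\mu,\nu)=0$. By \eqref{eq:congruence}, $\mu$ is not full either.

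For the explicit bounds, note that $X\cdot X'$ is the kernel of an operator on $L^2(\Omega)$ whose nonzero eigenvalues are those of $\EE[XX^\intercal]$. Its Hilbert-Schmidt distance to any operator of rank less than $d$ is at least $\lambda_{\min}(\EE[XX^\intercal])$. This proves the IGW bound. For $p=q=2$, first center the kernel in both variables. This is an orthogonal projection of $L^2(\Omega^2)$, and it sends $|X-X'|^2$ to $-2(X-\EE X)\cdot(X'-\EE X)$.\qed

\subsection{Proof of Lemma \ref{lem:regularity}}

The matrix $\bA_t(x)=\EE[\nabla k(x,Y_t)\nabla k(x,Y_t)^\intercal]$ is continuous in $(t,x)$ by dominated convergence. It is positive definite because the law of $Y_t$ is full. So it is uniformly positive definite for $t\in[0,1]$ and $x$ in a ball.

Set $N_t\coloneqq|\dot Y_t|_{Y_t}$ and $n(t)\coloneqq1+\|N_t\|_2$. Then $n\in L^2(0,1)$ by Lemma \ref{lem:align}. In (I), we have $\bA_t=\EE[Y_tY_t^\intercal]$, $\beta_t(x)=\EE[Y_t\dot Y_t^\intercal]x$, and $\alpha_t(x)=\EE(x\cdot\dot Y_t)^2$, and the bounds are immediate.

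In (D), let $\bM(z)\coloneqq q^2|z|^{2q-4}zz^\intercal$. Then $\bA_t$, $-\beta_t$, and $\alpha_t$ are the expectations of the three functions of $x$ given by
\[
\bM(x-Y_t),\qquad\bM(x-Y_t)\dot Y_t,\qquad\dot Y_t\cdot\bM(x-Y_t)\dot Y_t .
\]
Write $\Lambda_t\coloneqq\jp{Y_t}^q$, and restrict $x$ to a ball. We have $|\nabla k(x,Y_t)|\leq C\Lambda_t$, and \eqref{eq:upper} gives $|\nabla k(Y_t,x)\cdot\dot Y_t|\leq CN_t$. So the three functions are bounded by $C\Lambda_t^2$, $C\Lambda_tN_t$, and $CN_t^2$, respectively.

The function $\bM$ is smooth away from the origin and homogeneous of degree $2q-2\geq2$. It is thus locally $C^{1,1}$, with $|D^2\bM(x-Y_t)|\leq C\jp{Y_t}^{2q-4}$ on the ball. Since $\jp{Y_t}^{q-2}|\dot Y_t|\leq N_t$, the second derivatives of the three functions obey the same three bounds. By interpolation, so do the first derivatives. Taking expectations and using $\sup_t\|\Lambda_t\|_2<\infty$ completes the proof.\qed

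\end{document}
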